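\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{$p$-adic confluence without admissibility}
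\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known $p$-adic confluence theorems attach a differential equation to a $q$-difference equation whose Taylor solutions have a large radius of convergence. We remove this hypothesis. If the reduction of $q$ is a root of unity, every $q$-difference system over an affinoid of the line has the same local solutions, up to constant characters, as a canonical locally analytic differential system, outside finitely many orbits of the closure of $q^{\Z}$. In rank $r$ and degree $d$ there are at most $\binom r2d$ exceptional orbits, and this bound is optimal. For every unit $q$ which is not a root of unity, we also determine which $q$-difference equations are confluent on the whole affinoid, and which differential equations can be deformed.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how far $p$-adic confluence extends when nothing is assumed about radii of convergence.

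\subsection*{The question}
Let $K$ be a complete algebraically closed ultrametric field of characteristic $0$ and residue characteristic $p$, and let $\m$ be the maximal ideal of its valuation ring. Let $X$ be a connected affinoid of the line, with ring of functions $B$. Let $q\in K$, $|q|=1$, satisfy $qX=X$. We always assume that $q$ is not a root of unity. Consider
\begin{equation}\label{qeq}
Y(qT)=A(T)\,Y(T),\qquad A\in GL_r(B),
\end{equation}
and put $A_n(T):=A(q^{n-1}T)\cdots A(qT)A(T)$. Let $\delta:=T\frac{d}{dT}$. A differential equation $\delta Y=GY$ is \emph{compatible} with \eqref{qeq} if
\begin{equation}\label{comp}
\delta(A)+AG=G(qT)\,A .
\end{equation}
This is necessary for the two equations to have a common fundamental solution. We ask where such a $G$ exists, and which $G$ occur.

\subsection*{The work of Andr\'e, Di Vizio and Pulita}
Andr\'e and Di Vizio \cite{ADV} obtained confluence for equations with Frobenius structure over the Robba ring. Pulita \cite{P08} replaced the Frobenius structure by \emph{Taylor admissibility}. This means that $|q-1|<1$ and that the generic $q$-Taylor solution of \cite{DV} converges for $|x-y|<R$, where $|q-1|\max_X|T|<R$ and $R$ does not exceed the radii defining $X$. His Propagation Theorem \cite[Theorems 7.6, 7.7, Corollary 7.9]{P08} places an admissible equation in an analytic family of $q'$-difference equations with the same solutions. It yields an equivalence with the differential equations satisfying the same condition on the radius. In \cite[\S7.3]{P08} confluence is extended to equations having an admissible iterate, and the deformation of differential equations for $|q-1|=1$ is left open.

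Later work allows curves and other automorphisms \cite{P17}, affinoid algebras \cite{LSQ}, and several variables \cite{Hou}. All these theorems keep a condition on the radius. Here we stay on the line and drop that condition.

\subsection*{Confluence of an arbitrary equation}
Assume first that the reduction $\bar q$ is a root of unity, which is automatic for $K=\mathbb{C}_p$. The closure $\Gamma$ of $q^\Z$ is then compact. Fix a branch $\Log:K^\times\to K$ of the logarithm, with kernel $\Lambda$. A \emph{germ of solution} of \eqref{qeq} at $c$ is a vector $y$, analytic near $c$, such that $y(q^nT)=A_n(T)y(T)$ whenever $q^n$ is close enough to $1$.

One would like every equation to be confluent near every point. This is false, but it is true outside finitely many orbits.

\begin{introthm}\label{A}
Let $\bar q$ be a root of unity and let $A\in GL_r(B)$ be arbitrary. There are a finite union $\Exc\subset X(K)$ of $\Gamma$-orbits and a canonical locally analytic matrix $G$ on $X(K)-\Exc$, satisfying \eqref{comp}, with the following properties.
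\begin{enumerate}
\item[(i)] Every germ of solution of \eqref{qeq} at $c\notin\Exc$ solves $\delta y=Gy$. Conversely, if moreover $c\ne0$, then $\delta Y=GY$ has a fundamental solution at $c$ such that
\[
A_n(T)Y(T)=Y(q^nT)\,C^n\qquad\text{for $q^n$ close to $1$},
\]
where $C$ is a diagonal matrix with entries in $\Lambda$.
\item[(ii)] Near a point of $\Exc$, no analytic differential equation is compatible with any iterate of \eqref{qeq}.
\item[(iii)] If $A=\widetilde A/b$, where $\widetilde A$ and $b$ are polynomial of degree $\le d$ and $b$ has no zero on $X$, then $\Exc$ consists of at most $\binom r2d$ orbits. For every $r\ge2$, $d\ge1$ and $|q-1|<1$, this bound is attained for some $X$ and $A$.
\end{enumerate}
\end{introthm}

The factor $C$ is needed already for $y(qT)=p\,y(T)$. For admissible equations $\Exc$ is empty and $G$ is Pulita's matrix. For $y(qT)=Ty(T)$ on $|T|=1$, with $|q-1|<1$, one finds $G=\Log T/\log q-\frac12$, which is only locally analytic.

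\subsection*{Confluence on the whole affinoid}
We call \eqref{qeq} \emph{confluent} if \eqref{comp} has a solution $G\in M_r(B)$. A differential module $\E$ can be compatible with a $q$-difference equation only if it is isomorphic to its pull-back $\sigma_q^*\E$ by $T\mapsto qT$.

\begin{introthm}\label{B}
Let $\bar q$ be a root of unity.
\begin{enumerate}
\item[(i)] Equation \eqref{qeq} is confluent if and only if, for $q^n$ close to $1$, the eigenvalues of $A_n(c)$ modulo $1+\m$ do not depend on $c\in X(K)$. It propagates to an analytic family if and only if, for $q^n$ close to $1$, they all lie in $1+\m$.
\item[(ii)] Confluent equations, taken modulo twists by $\Lambda$, form a category equivalent to that of differential modules $\E$ over $B$ with $\sigma_q^*\E\cong\E$. Every such $\E$ comes from an equation which propagates.
\end{enumerate}
\end{introthm}

The criterion can be read on the coefficients of a scalar equation (Theorem \ref{crit}).

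\subsection*{The remaining values of $q$}
If $\bar q$ is not a root of unity, then $X$ is a disc or an annulus centred at $0$. The $q$-translates of a small disc around $c\neq0$ are disjoint, so only the global question remains.

\begin{introthm}\label{C}
Suppose that $\bar q$ is not a root of unity. A $q$-difference module is confluent if and only if it has constant coefficients in some basis over $B[1/T]$. A differential module $\E$ satisfies $\sigma_q^*\E\cong\E$ if and only if it has constant coefficients in some basis over $B[1/T]$.
\end{introthm}

Theorems \ref{B} and \ref{C} answer the question of \cite[\S7.3]{P08}; see also Example \ref{exdef}.

\subsection*{Ideas taken from elsewhere}
Obtaining a connection as the logarithm of a $p$-adic group action is classical; see for instance \cite{Ber}. The proof of Theorem \ref{A} combines the subharmonicity of Lyapunov exponents with the integrality of their slopes. For complex cocycles these ideas are due to Herman \cite{Her} and Avila \cite{Avi}; see also \cite{AJS}. Similar arguments control $p$-adic radii of convergence \cite{Ked,P15}. Theorem \ref{C} is an analytic counterpart of a theorem of Sch\"afke and Singer \cite{SS} on rational systems. Its proof is different, and uses a trace modelled on Adler's \cite{Adl}.

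\subsection*{Structure of the paper}
Section \ref{s1} fixes notation, and Section \ref{s2} studies difference modules at a generic point. Theorem \ref{B} is proved in Section \ref{s3}, Theorem \ref{A} in Sections \ref{s4} and \ref{s5}, and Theorem \ref{C} in Section \ref{s6}.

\section{Notation}\label{s1}

\subsection{Affinoids and norms}
The residue field of $K$ is $k$, and a bar denotes reduction. Two non-zero elements $a,b$ of a valued field are \emph{congruent} if $|a-b|<|a|$. Matrices carry the maximum norm. We write
\[
X=\D^+(c_0,R_0)-\bigcup_{i\ge1}\D^-(c_i,R_i),
\]
with finitely many disjoint holes and $R_i\in|K^\times|$. The ring $B$ is principal. The set $X(K)$ is the disjoint union of its maximal open discs, whose radii are at least $\min R_i$.

Let $|\cdot|_{(c,\rho)}$ be the Gauss norm of centre $c$ and radius $\rho$. For $\rho\in|K^\times|$, let $F_{c,\rho}$ be the corresponding completion of $K(T)$; its value group is $|K^\times|$. The pairs $(c_i,R_i)$, $i\geq0$, are the \emph{Shilov points}, and
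\begin{equation}\label{shilov}
\|f\|_X=\max_{c\in X(K)}|f(c)|=\max_i|f|_{(c_i,R_i)}\qquad(f\in B).
\end{equation}

\subsection{Modules}
Let $\sigma=\sigma_q:f(T)\mapsto f(qT)$. A \emph{$\sigma_q$-module} is a finite free $B$-module $M$ with a semilinear bijection, also written $\sigma$. If $\mathbf e$ is a basis and $\sigma\mathbf e=A\mathbf e$, then $\sigma^n\mathbf e=A_n\mathbf e$. A connection $\delta\mathbf e=G\mathbf e$ commutes with $\sigma$ exactly when \eqref{comp} holds. For $\lambda\in K^\times$, the \emph{twist} $M(\lambda)$ is $M$ with the operator $\lambda\sigma$.

\begin{remark}
Suppose that $X$, $q$ and $A$ are defined over a complete subfield $K_0$. A solution $G$ of \eqref{comp} has its coefficients in a closed $K_0$-subspace of $K$ of countable type containing $1$. Applying a continuous linear form with $1\mapsto1$ gives a solution over $K_0$. Hence our criteria for confluence apply over any complete base field.
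\end{remark}

\subsection{Powers of $q$}
If $|q^n-1||c|\le\rho$, then $\sigma^n$ is an isometry of $F_{c,\rho}$. We say that $n$ is \emph{adapted} to $(c,\rho)$ if $\eta:=|q^n-1|\max(1,|c|/\rho)<1$. In this case
\begin{equation}\label{adapted}
|\sigma^nf-f|_{(c,\rho)}\le\eta\,|f|_{(c,\rho)}\qquad(f\in F_{c,\rho}),
\end{equation}
since this holds for $f=T-c$, hence for polynomials and their quotients.

From here to the end of Section \ref{s5}, except in \S\ref{slopes}, $\bar q$ has finite order $m_0$. A \emph{period} is an integer $N=m_0p^a$. Thus $q^n\to1$ means that $n\geq1$ becomes divisible by every period. By \eqref{shilov} and \eqref{adapted}, $\sigma^n\to1$ in operator norm on $B$ as $q^n\to1$.

\begin{lemma}\label{log}
Let $\phi$ be a bounded operator on a $K$-Banach space, with $\phi^N-1$ topologically nilpotent for some period $N$. As $q^n\to1$, we have $\phi^n\to1$, and $(\phi^n-1)/(q^n-1)$ tends to an operator $\partial$. Moreover $\phi^n=\exp(\log(q^n)\partial)$ for $q^n$ close to $1$.
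\end{lemma}
\begin{proof}
We have $\phi^{Np^a}\to1$, so we may assume $\|\phi^N-1\|<|p|^{1/(p-1)}$. Then $\phi^{Nj}=\exp(j\log\phi^N)$, and $\partial=\log\phi^N/\log q^N$.
\end{proof}

The homomorphism $\Log$ extends the surjection $\log:1+\m\to K$. Hence its kernel $\Lambda$ is discrete, contains all roots of its elements, and satisfies $K^\times=\Lambda\cdot(1+\m)$.

\section{Difference modules at a generic point}\label{s2}

\subsection{Cyclic vectors and slopes}\label{slopes}
Let $\tau=\sigma^N$, $N\ge1$. Let $V$ be a $\tau$-module of rank $r$ over a field $L$, which is either $\Frac B$, or a field $F_{c,\rho}$ on which $\tau$ is an isometry. We recall the proof of the cyclic vector lemma.

\begin{lemma}
There is $e\in V$ such that $e,\tau e,\dots,\tau^{r-1}e$ is a basis.
\end{lemma}
\begin{proof}
Choose $e$ such that $W=\sum_{i\ge0}L\tau^ie$ has maximal dimension $m$; note that $\tau W=W$. For $f\in V$, $\lambda\in K$ and $j\geq0$ we have $\bigwedge_{i=0}^m\tau^i(e+\lambda T^jf)=0$. The coefficient of $\lambda$ gives $\sum_iq^{Nij}w_i=0$, where $w_i$ is $e\wedge\dots\wedge\tau^me$ with $\tau^ie$ replaced by $\tau^if$. By Vandermonde $w_m=0$. So $\tau^mf\in W$, and $f\in W$.
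\end{proof}

The \emph{polynomial of $e$} is $P=Z^r+a_1Z^{r-1}+\dots+a_r$, where $P(\tau)e=0$. Its roots are those of the commutative polynomial $P$. We use the following known result.

\begin{theorem}[{\cite[\S14.4]{Ked}}]\label{ked}
Let $L=F_{c,\rho}$. There is a unique decomposition $V=\bigoplus_{s>0}V_s$ into $\tau$-modules such that $\lim_n|\tau^nv|^{1/n}=s$ for all non-zero $v\in V_s$. For any cyclic vector, with polynomial $P$, the dimension of $V_s$ is the number of roots of $P$ of absolute value $s$.
\end{theorem}

Call a matrix $\Phi$ over a valued field $L\supseteq K$ \emph{good} if it is block diagonal with blocks in $\lambda_jGL(\OO_L)$, $\lambda_j\in K^\times$. If $s_1\ge\dots\ge s_r$ are the absolute values of its eigenvalues, then $|\wedge^i\Phi|=s_1\cdots s_i$.

Take a cyclic vector in each $V_s$, and $\lambda\in K$ with $|\lambda|=s$. The companion matrix of $\lambda^{-1}\tau$ lies in $GL(\OO_L)$. So $\tau$ and all its powers have good matrices in one basis. Therefore, in any basis,
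\begin{equation}\label{growth}
\lim_{j\to\infty}\big|\wedge^i(\text{matrix of }\tau^j)\big|^{1/j}=s_1\cdots s_i ,
\end{equation}
where $s_1\ge\dots\ge s_r$ are the absolute values of the roots of $P$.

\subsection{Residually constant polynomials}
Let $P=Z^r+\sum a_iZ^{r-i}$ have roots of absolute values $s_1\ge\dots\ge s_r>0$. For $P'=Z^r+\sum a_i'Z^{r-i}$, write $P'\approx P$ if $|a_i-a'_i|<s_1\cdots s_i$ for all $i$. This says that $|P-P'|<|P|$ for every Gauss norm centred at $0$. Equivalently, the roots of $P$ and $P'$ can be paired off into congruent pairs.

We call $P$ \emph{residually constant} if $P\approx P_0$ for some $P_0\in K[Z]$, that is, if each root is congruent to an element of $K^\times$. If a power of $z$ is congruent to an element of $K^\times$, then so is $z$.

\begin{lemma}\label{pert}
If $\Phi$ is good and $|E|<1$, the characteristic polynomials of $(1+E)\Phi$ and $\Phi$ are related by $\approx$.
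\end{lemma}
\begin{proof}
We have $|\operatorname{tr}\wedge^i((1+E)\Phi)-\operatorname{tr}\wedge^i\Phi|<|\wedge^i\Phi|=s_1\cdots s_i$.
\end{proof}

\subsection{Split operators}
A bounded operator $\tau$ on a $K$-Banach space $W$ is \emph{split} if $W$ is a finite direct sum of closed stable subspaces $W_j$ such that $\lambda_j^{-1}\tau-1$ is topologically nilpotent on $W_j$, for some $\lambda_j\in K^\times$. Grouping summands, we may take the $\lambda_j$ pairwise incongruent.

\begin{lemma}\label{closed}
If $\tau$ is split, then every closed stable subspace $M$ equals $\bigoplus(M\cap W_j)$.
\end{lemma}
\begin{proof}
Choose an equivalent norm for which the sum is orthogonal and $\|\lambda_j^{-1}\tau-1\|<1$ on $W_j$. Suppose $|\lambda_1|$ is maximal, and put $u=\prod_{j\ne1}(\tau-\lambda_j)/(\lambda_1-\lambda_j)$. Each factor has norm $\le1$, because $|\lambda_1-\lambda_j|=|\lambda_1|$. Hence $\|u-1\|<1$ on $W_1$, and $\|u\|<1$ on the other $W_j$. So $u^{p^a}$ tends to the projector onto $W_1$, which therefore preserves $M$. Conclude by induction on the number of summands.
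\end{proof}

\begin{proposition}\label{local}
Let $N$ be a period adapted to $(c,\rho)$, and let $V$ be a module over $F=F_{c,\rho}$ for $\tau=\sigma^N$. Let $P$ be the polynomial of a cyclic vector, with roots $z_1,\dots,z_r$.
\begin{enumerate}
\item[(i)] Fix any basis of $V$. For $q^n$ close to $1$, the characteristic polynomial of the matrix of $\sigma^n$ is $\approx\prod_i(Z-z_i^{n/N})$.
\item[(ii)] If $P$ is residually constant, then $\tau$ is split on $V$, and the $\lambda_j$ are congruent to roots of $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
The component in $V_s$ of the cyclic vector is cyclic for $V_s$. Its polynomial $P_s$ divides $P$ on the right in the twisted ring $F[\tau]$. Rescale $\tau$ so that $s=1$. The Gauss norm of $F[\tau]$ is multiplicative, and the reduced ring is commutative by \eqref{adapted}. So $\bar P_s$ divides the normalized reduction of $P$. Both have exactly $\dim V_s$ non-zero roots, so these roots agree. The companion matrices thus give a good matrix $\Phi$ of $\tau$ whose characteristic polynomial is $\approx P$.

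(i) Let $\Phi_n$ be the matrix of $\sigma^n$ in this basis. After rescaling, each of its blocks has the same reduction as the corresponding block of $\Phi^{n/N}$. In another basis the matrix is $\sigma^n(U)\Phi_nU^{-1}$, which is conjugate to $(U^{-1}\sigma^n(U))\Phi_n$. Since $U^{-1}\sigma^n(U)\to1$, Lemma \ref{pert} applies.

(ii) Work on $V_s$, rescaled so that $s=1$ and $\|\tau\|=1$. Write $\bar P_s=\prod(Z-\bar\lambda_j)^{r_j}$, with $\lambda_j\in K$ and the $\bar\lambda_j$ distinct. By \eqref{adapted} and Cayley--Hamilton, $\|\prod(\tau-\lambda_j)^{r_j}\|<1$. The Chinese remainder theorem gives a partition of unity by idempotents of $\OO_K[\tau]$ modulo elements of norm $<1$. These lift to orthogonal idempotents $\Pi_j$ in the closure of $\OO_K[\tau]$, with sum $1$ and $\|(\tau-\lambda_j)^{r_j}\Pi_j\|<1$.
\end{proof}

\section{Confluence on the whole affinoid}\label{s3}

\subsection{The canonical connection}
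\begin{definition}
A $\sigma_q$-module is \emph{continuous} if $A_n\to1$ as $q^n\to1$; equivalently, if $\sigma^n\to1$ on $M$ in operator norm. It \emph{propagates} if $\sigma$ extends to a semilinear action $t\mapsto\sigma_t$ of an open subgroup of $K^\times$ containing $q$, whose matrix is locally analytic in $t$ with values in $M_r(B)$.
\end{definition}

Propagation means that $M$ extends to an analytic $\sigma$-module in the sense of \cite{P08}.

Suppose that
\begin{equation}\label{dec}
M=\bigoplus_jM_j,\qquad\lambda_j\in\Lambda,\qquad M_j(\lambda_j^{-1})\text{ continuous}.
\end{equation}
Using Lemma \ref{log}, define the \emph{canonical connection} on $M_j$ by
\begin{equation}\label{can}
\delta^M:=\lim_{q^n\to1}\frac{\lambda_j^{-n}\sigma^n-1}{q^n-1}.
\end{equation}
It commutes with $\sigma$. It satisfies the Leibniz rule because $(\sigma^n-1)/(q^n-1)\to\delta$ on $B$. For an admissible module it is the connection of \cite[\S7.2.2]{P08}.

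\begin{lemma}\label{funct}
Let $M,M'$ be as in \eqref{dec}. The space of horizontal $B$-linear maps $M\to M'$ is
\[
\bigoplus_{\lambda\in\Lambda}\Hom_\sigma(M,M'(\lambda)).
\]
In particular $\delta^M$ does not depend on the decomposition. It is unchanged when $q$ is replaced by a power, and it commutes with restriction to invariant sub-affinoids.
\end{lemma}
\begin{proof}
We may assume that each module has one summand, with constants $\lambda_1$ and $\lambda'_1$. Put $\phi=\lambda_1^{-1}\sigma$ on $M$ and $\phi'=\lambda_1'^{-1}\sigma$ on $M'$.

If $0\ne f\in\Hom_\sigma(M,M'(\lambda))$, then $f\phi^n=\mu^n\phi'^nf$ with $\mu\in\Lambda$. So $\mu^n\to1$, and $\mu^n=1$ for $q^n$ close to $1$ because $\Lambda$ is discrete. Hence $f$ commutes with \eqref{can}.

Conversely, let $f$ be horizontal. By Lemma \ref{log}, $f\phi^n=\phi'^nf$ for some $n\geq1$. So $f$ is a sum of eigenvectors of $f\mapsto\sigma f\sigma^{-1}$, whose eigenvalues are $n$-th roots of an element of $\Lambda$. The other assertions follow by taking $f=1$, and from \eqref{can}.
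\end{proof}

\subsection{The criterion}
Fix a period $N$ adapted to the Shilov points. Let $P$ be the polynomial of a cyclic vector of $M\otimes\Frac B$ for $\sigma^N$. If $X$ is an annulus centred at $0$ and $|q-1|<1$, one can take $N=1$.

\begin{theorem}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is confluent;
\item[(b)] $M$ has a decomposition \eqref{dec};
\item[(c)] for $q^n$ close to $1$, the eigenvalues of $A_n(c)$ modulo $1+\m$, counted with multiplicity, do not depend on $c\in X(K)$;
\item[(d)] $P$ is residually constant at every Shilov point.
\end{enumerate}
Moreover, the following are equivalent: $M$ propagates; $M$ is continuous; the eigenvalues in {\rm(c)} lie in $1+\m$; $P\approx(Z-1)^r$ at every Shilov point.
\end{theorem}
\begin{proof}
(b)$\Rightarrow$(a) follows from \eqref{can}.

(a)$\Rightarrow$(b). Let $\delta$ be a connection commuting with $\sigma$. It is a bounded operator. For a large period $n$, the series $\theta=\exp(\log(q^n)\delta)$ converges and $\|\theta-1\|<1$. On $B$ this series equals $\sigma^n$, as one checks on $T$. So $\theta$ is $\sigma^n$-semilinear, and
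\begin{equation}\label{u}
u:=\sigma^n\theta^{-1}
\end{equation}
is a $B$-linear horizontal automorphism commuting with $\sigma$. The traces of its powers are killed by $\delta$, so its characteristic polynomial lies in $K[Z]$. Let $M_j$ be its generalized eigenspace for an eigenvalue $\mu_j$. Then $\mu_j^{-1}\sigma^n-1$ is topologically nilpotent on $M_j$. Take $\lambda_j\in\Lambda$ congruent to an $n$-th root of $\mu_j$, and apply Lemma \ref{log}.

(b)$\Rightarrow$(c). Let $C$ be the diagonal matrix of the $\lambda_j$. Then $A_n$ is conjugate over $B$ to $(1+E_n)C^n$, with $E_n\to0$ as $q^n\to1$. Apply Lemma \ref{pert} at each $c$.

(c)$\Rightarrow$(d). The characteristic polynomial of $A_n(c)$ is $\approx$ a fixed $P_0\in K[Z]$ for all $c$. By \eqref{shilov}, that of $A_n$ is $\approx P_0$ at each Shilov point. Apply Proposition \ref{local}(i).

(d)$\Rightarrow$(b). By \eqref{shilov}, $M$ is a closed subspace of $\bigoplus_iM\otimes F_{c_i,R_i}$. The operator $\tau=\sigma^N$ is split on this sum by Proposition \ref{local}(ii). By Lemma \ref{closed} it is split on $M$, with pairwise incongruent constants $\mu_j$. The summands are
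\[
M_j=\{v\in M:\ (\mu_j^{-1}\tau)^{p^a}v\to v\text{ as }a\to\infty\}.
\]
So they are $B$-submodules stable under $\sigma$, and we conclude as above.

The same arguments, with all constants congruent to $1$, show that the last three conditions of the second list are equivalent. Here one uses that $z^{p^a}$ is congruent to $1$ only if $z$ is. A module which propagates is clearly continuous.

Conversely, let $M$ be continuous. For $|t-1|<\varepsilon$ small, put $\theta_t=\exp(\log(t)\delta^M)$. By Lemma \ref{log} we may assume that $\theta_{q^n}=\sigma^n$ whenever $|q^n-1|<\varepsilon$. Then $q^nt\mapsto\sigma^n\theta_t$ is a well-defined analytic action of $q^\Z\cdot\D^-(1,\varepsilon)$.
\end{proof}

\subsection{The confluence functor}
Let $\mathcal C$ be the category of confluent $\sigma_q$-modules, with morphism spaces $\bigoplus_{\lambda\in\Lambda}\Hom_\sigma(M,M'(\lambda))$. This is the category of confluent equations modulo twists by $\Lambda$.

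\begin{theorem}\label{equiv}
The functor $M\mapsto(M,\delta^M)$ is an equivalence from $\mathcal C$ onto the category of differential modules $\E$ over $B$ with $\sigma_q^*\E\cong\E$. Every such $\E$ is the image of a continuous module.
\end{theorem}
\begin{proof}
Full faithfulness is Lemma \ref{funct}. An isomorphism $\sigma_q^*\E\cong\E$ is a semilinear bijection $\sigma$ of $\E$ commuting with the connection. Define $n$, $\theta$ and $u$ as in \eqref{u}. The algebra $K[u]$ is finite over $K$, so the unit $u$ has an $n$-th root $v\in K[u]$. Then $(\sigma v^{-1})^n=\theta$. Hence $(\E,\sigma v^{-1})$ is continuous, and its canonical connection is $\log\theta/\log q^n=\delta$.
\end{proof}

This proves Theorem \ref{B}.

\begin{example}\label{exdef}
Let $X$ be an annulus centred at $0$. Write $q=\zeta q_1$, with $\zeta$ of order $m_0$ and $|q_1-1|<1$. Suppose that $\sigma_{q_1}^*\E\cong\E$, which holds by \cite{P08} when $\E$ is admissible for $q_1$. Then $\E$ can be deformed to $q$ if and only if $\sigma_\zeta^*\E\cong\E$. Extracting a root as above turns such an isomorphism into an action of $\mu_{m_0}$. By Galois descent, the condition is that $\E$ be a pull-back under $T\mapsto T^{m_0}$.
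\end{example}

\section{Confluence of an arbitrary equation}\label{s4}

\begin{definition}
We say that $M$ is \emph{confluent at} $c\in X(K)$ if there are a closed disc $D\subseteq X$ containing $c$, and $n\ge1$ with $q^nD=D$, such that $(M|_D,\sigma^n)$ is confluent. The set of the other points is denoted by $\Exc(M)$.
\end{definition}

The set $\Exc(M)$ is closed and stable under $q$, hence under $\Gamma$.

\subsection{Lyapunov exponents and mass}
For $\D^+(c,\rho)\subseteq X$ and $0\le i\le r$, put
\[
f_i(c,\rho):=\lim_{n\to\infty}\frac1n\log|\wedge^iA_n|_{(c,\rho)} .
\]
The limit exists because the sequence is subadditive along the multiples of an adapted integer, and $A^{\pm1}$ is bounded. The function $f_i$ is bounded, and $f_i(qc,\rho)=f_i(c,\rho)$ since $A_{n+1}=\sigma(A_n)A$. It is convex and non-decreasing in $\log\rho$, being a limit of such functions. We have $f_0=0$. Also $f_r$ is constant in $\rho$, because $\det A_n$ is a unit.

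Let $Z^r+\sum a_iZ^{r-i}$ be the polynomial of a cyclic vector for $\sigma^N$ over $\Frac B$, and put $a_0=1$. By \eqref{growth}, and by continuity in $\rho$, for $\rho>|q^N-1||c|$:
\begin{equation}\label{np}
i\mapsto Nf_i(c,\rho)\ \text{ is the least concave majorant of }\ i\mapsto\log|a_i|_{(c,\rho)}.
\end{equation}

For an open disc $D=\D^-(c,\rho)\subseteq X$, let $\nu_i(D)\geq0$ be the limit, as $\rho'\to\rho^-$, of the slope of $f_i(c,\rho')$ with respect to $\log\rho'$. It does not depend on the centre, and $\nu_i(qD)=\nu_i(D)$. The \emph{mass} of $D$ is $\nu(D):=\sum_{i=1}^{r-1}\nu_i(D)$.

\begin{lemma}\label{super}
Let $D_1,\dots,D_m\subseteq X$ be disjoint open discs.
\begin{enumerate}
\item[(i)] If they lie in an open disc $D\subseteq X$, then $\sum_j\nu_i(D_j)\le\nu_i(D)$.
\item[(ii)] If $A=\widetilde A/b$ as in Theorem {\rm\ref{A}(iii)}, then $\sum_j\nu_i(D_j)\le id$.
\end{enumerate}
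\end{lemma}
\begin{proof}
Write $D_j=\D^-(x_j,\rho_j)$ and choose $\rho_j'<\rho_j''<\rho_j$. In case (i), write $D=\D^-(x,\rho)$, and choose $\rho'<\rho''<\rho$ such that $\D^+(x,\rho')$ contains every $\D^+(x_j,\rho_j'')$. Take all the chosen radii in $|K^\times|$.

Fix $n$. Since $k$ is infinite, some $\OO_K$-linear combination $g$ of the entries of $\wedge^iA_n$ satisfies $|g|=|\wedge^iA_n|$ for each of these finitely many Gauss norms. The slope of the chord of $\log|g|$ over $[\rho_j',\rho_j'']$ is at most the number of zeros of $g$ in $\D^+(x_j,\rho_j'')$. In case (i), the slope of the chord over $[\rho',\rho'']$ is at least the number of zeros in $\D^+(x,\rho')$. In case (ii), $g$ has at most $ind$ zeros in $X$. Divide by $n$, let $n\to\infty$, and then let $\rho_j'\to\rho_j$.
\end{proof}

\begin{lemma}\label{quant}
If $q^ND=D$, then $\nu(D)$ is finite, and either $\nu(D)=0$ or $\nu(D)\ge1/N$. Only finitely many maximal discs of $X$ have non-zero mass.
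\end{lemma}
\begin{proof}
Apply \eqref{np} for radii slightly smaller than that of $D$. There each non-zero $a_i$ gives an affine function $\log|a_i|$ with integer slope, and the vertices of the majorant do not vary. So $N\nu_i(D)$ is an integer when $i$ is a vertex, and it is affine in $i$ between consecutive vertices. These numbers are non-negative and vanish for $i=0,r$. This gives the first assertion.

For the second, choose $N$ with $|q^N-1|\max_X|T|<\min R_i$, so that $q^N$ stabilizes every maximal disc. By \eqref{np}, a maximal disc has mass $0$ if it contains no zero or pole of a non-zero $a_i$.
\end{proof}

\begin{proposition}\label{masszero}
The module $M$ is confluent at $c$ if and only if some open disc containing $c$ has mass $0$. In this case the integer $n$ in the definition may be taken to be a period.
\end{proposition}
\begin{proof}
Suppose that $(M|_D,\sigma^n)$ is confluent. By Theorem \ref{crit}(b), in a suitable basis over $D$ and for infinitely many $j$, the matrix of $\sigma^{nj}$ is $(1+E_j)C^j$, with $C$ constant diagonal and $\|E_j\|_D<1$. So the $f_i$ are constant on $D$.

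Conversely, suppose that all the $f_i(c,\cdot)$ are constant on $]0,\rho_0[$. Choose a period $N$ adapted to $(c,\rho_0/2)$, hence to all larger radii, and let $P=Z^r+\sum a_iZ^{r-i}$ be as in \eqref{np}. On some interval $J=\,]\rho_1,\rho_0[$, with $\rho_1\ge\rho_0/2$, each non-zero $a_i$ is congruent to a monomial $\alpha_i(T-c)^{e_i}$, where $\alpha_i\in K^\times$.

The affine function $\log|a_i|$ is bounded on $J$ by the constant $Nf_i$. So if $e_i\ne0$, it is strictly smaller than $Nf_i$ at every point of $J$. For $\rho\in J\cap|K^\times|$ we therefore have
\[
P\approx Z^r+\sum_{a_i\neq0,\ e_i=0}\alpha_iZ^{r-i}\qquad\text{at }(c,\rho).
\]
Now $(c,\rho)$ is the only Shilov point of $\D^+(c,\rho)$. Apply Theorem \ref{crit} to this disc, with $q^N$ in place of $q$.
\end{proof}

\subsection{The exceptional set}
\begin{theorem}\label{finite}
The set $\Exc(M)$ is a finite union of $\Gamma$-orbits and does not contain $0$. Under the hypothesis of Theorem {\rm\ref{A}(iii)}, it has at most $\binom r2d$ orbits.
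\end{theorem}
\begin{proof}
Let $x_1,\dots,x_m$ be exceptional points in distinct orbits. These orbits are compact and disjoint. So for small $\rho$, the discs $D_j=\D^-(x_j,\rho)$ lie in $X$ and have disjoint orbits under $q^\Z$. Let $N_j$ be the number of discs in the orbit of $D_j$.

By Proposition \ref{masszero} and Lemma \ref{quant}, $\nu(D_j)\ge1/N_j$. Hence the discs of these $m$ orbits have total mass at least $m$. By Lemma \ref{super}(i), $m$ is at most the sum of the masses of the maximal discs, which is finite. In the rational case, Lemma \ref{super}(ii) gives $m\le\sum_{i<r}id=\binom r2d$.

If $0$ were exceptional, every disc centred at $0$ would have mass $\ge1$. Then $\sum_if_i(0,\rho)\to-\infty$ as $\rho\to0$, which is impossible since the $f_i$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{A}}, except for optimality]
Take $\Exc=\Exc(M)$. Part (ii) holds by definition, and the finiteness and the bound are Theorem \ref{finite}.

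By Lemma \ref{funct}, the canonical connections on small discs agree on overlaps. They define a locally analytic matrix $G$ on $X(K)-\Exc$. The map $\sigma:M|_{qD}\to M|_D$ transports \eqref{dec} and \eqref{can}, so $G$ satisfies \eqref{comp}.

A germ of solution at $c\notin\Exc$ is a morphism of $\sigma^n$-modules from $M|_D$ to the unit object, for a small disc $D$ and some $n$. It is horizontal by Lemma \ref{funct}, which means $\delta y=Gy$.

Let moreover $c\ne0$. Decompose $(M|_D,\sigma^N)$ as in \eqref{dec}, with $N$ a period, and write the constants as $\lambda_j^N$, with $\lambda_j\in\Lambda$. After shrinking $D$, each $M_j$ has a horizontal basis, by Cauchy's theorem. For $q^n$ close to $1$, the operator $\lambda_j^{-n}\sigma^n=\exp(\log(q^n)\delta^M)$ fixes this basis. Write the resulting basis of $M|_D$ as $Y^{-1}\mathbf e$, and let $C$ be the diagonal matrix of the $\lambda_j$. Then $\delta Y=GY$ and $A_nY=\sigma^n(Y)C^n$.
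\end{proof}

\begin{remark}
The description of horizontal maps in Lemma \ref{funct} remains true for arbitrary $M$ and $M'$, with their locally analytic connections. Indeed, on one small disc a horizontal $B$-linear map is killed by a separable polynomial in $f\mapsto\sigma f\sigma^{-1}$ with roots in $\Lambda$. This relation holds on $X$ by analytic continuation. The other inclusion is local. So, modulo twists by $\Lambda$, confluence is fully faithful on all $\sigma_q$-modules.
\end{remark}

\section{Optimality of the bound}\label{s5}

Let $|q-1|<1$, $r\ge2$ and $d\ge1$. Let $H\in M_r(\OO_K[T])$ have degree $\le d$, with leading principal minors $\Delta_1,\dots,\Delta_r$. Assume:
\begin{itemize}
\item[$(*)$] $\bar\Delta_1\cdots\bar\Delta_{r-1}$ is non-zero and has $\binom r2d$ distinct roots, none of which is a root of $t\bar\Delta_r(t)$.
\end{itemize}

Such matrices exist. Over $k$, take a tridiagonal matrix whose minors satisfy $\Delta_i=u_i\Delta_{i-1}-b_i\Delta_{i-2}$, with $\deg u_i=d$, $b_i\in k$, and $\Delta_1=u_1$ having distinct non-zero roots. Inductively, choose $u_i$ so that $u_i\Delta_{i-1}$ has simple roots and is prime to $\Delta_{i-2}$. The rational function $u_i\Delta_{i-1}/\Delta_{i-2}$ is then separable of degree $id$. For all but finitely many $b_i$, its fibre over $b_i$ consists of $id$ distinct points outside any given finite set. Finally lift to $\OO_K$.

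For $0<\rho\le1$, let $N(\rho)$ be the least $n\geq1$ with $|q^n-1|<\rho$. Put
\[
\gamma:=\int_0^1\frac{d\rho}{\rho\,N(\rho)} .
\]
This is finite, since $|q^{p^{a+1}}-1|=|p|\,|q^{p^a}-1|$ for large $a$.

\begin{theorem}\label{sharp}
Let $0<|\pi|<e^{-\gamma}$, $S=\diag(1,\pi,\dots,\pi^{r-1})$, and $X=\{|T|=|\Delta_r(T)|=1\}$. Then the equation with matrix $A=SHS$ has exactly $\binom r2d$ exceptional orbits.
\end{theorem}
\begin{proof}
Put $\ell_i=i(i-1)\log|\pi|$. The upper left entry of $\pi^{-i(i-1)}\wedge^iA$ is $\Delta_i$, and its other entries have norm $\le|\pi|$. For $\rho$ close to $1$, the map $\sigma$ preserves $|\cdot|_{(c,\rho)}$ and this entry strictly dominates. So
\[
f_i(c,\rho)=\ell_i+\log|\Delta_i|_{(c,\rho)}\qquad\text{for $\rho$ close to $1$}.
\]
Hence $f_i(c,\rho)\to\ell_i$ as $\rho\to1$. For $0<i<r$, we get $\nu_i=1$ on the $id$ residue discs containing a zero of $\Delta_i$, and $\nu_i=0$ on the other residue discs.

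The $N(\rho)$ translates of $\D^-(c,\rho)$ lie in one residue disc. So $\nu_i(\D^-(c,\rho))\le1/N(\rho)$, by Lemma \ref{super}(i). Integrating gives $\ell_i-\gamma\le f_i\le\ell_i$ everywhere. Therefore
\[
2f_i-f_{i-1}-f_{i+1}\ \ge\ -2\log|\pi|-2\gamma\ >\ 0 .
\]
Thus every $i$ is a vertex in \eqref{np}, and $Nf_i(c,\rho)=\log|a_i|_{(c,\rho)}$ whenever $\rho>|q^N-1|$.

Let $D$ be an open disc with $\nu_i(D)>0$, and let $\varepsilon>0$ be smaller than its radius. Choose $N$ with $|q^N-1|<\varepsilon$. For every open disc $D'\subseteq D$ of radius $\ge\varepsilon$, the number $N\nu_i(D')$ is the degree of the divisor of $a_i$ on $D'$. Since degrees add, some open disc of radius $\varepsilon$ in $D$ has $\nu_i>0$.

Repeating this, we obtain nested discs of positive mass whose radii tend to $0$. Their common point is exceptional, by Lemma \ref{super}(i) and Proposition \ref{masszero}. So $\binom r2d$ distinct residue discs, each stable under $\Gamma$, meet $\Exc(M)$. Theorem \ref{finite} gives the opposite inequality.
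\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{example}
On $|T|=1$, the matrix $\left(\begin{smallmatrix}T-1&-\pi\\ \pi&0\end{smallmatrix}\right)$, with $0<|\pi|<e^{-\gamma}$, has exactly one exceptional orbit.
\end{example}

\section{The case where $\bar q$ is not a root of unity}\label{s6}

Now $|q^n-1|=1$ for all $n\ge1$. A power of $q$ stabilizes $\D^+(c_0,R_0)$ and each hole, so each of these discs contains $0$. Thus $X$ is a disc or an annulus centred at $0$. We write $W[\lambda]$ for the generalized $\lambda$-eigenspace of $\sigma$ in a space $W$.

\subsection{Equations on a circle}
In this subsection $X=\{|T|=1\}$. Let $B^0$ be the unit ball of $B$. Let $F=F_{0,1}$, with residue field $k(t)$.

\begin{lemma}\label{trace}
Let $V$ be a $\sigma$-module over $F$ with a connection commuting with $\sigma$. Suppose that a cyclic vector $e$ has polynomial $P=\sum_{i=0}^mb_i\sigma^i$, with $b_m=1$ and $|b_i|\le1$. Then no $\bar b_i$ has a pole at $0$ or $\infty$.
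\end{lemma}
\begin{proof}
By the symmetry $T\mapsto1/T$, it suffices to treat $0$. Suppose that $j:=\min_i\ord_0\bar b_i<0$.

Write $\delta e=Qe$ with $Q\in F[\sigma]$, and let $P^\delta=\sum\delta(b_i)\sigma^i$. Differentiating $Pe=0$ gives $P^\delta+PQ=Q'P$ for some $Q'\in F[\sigma]$. Approximate the coefficients of $P,Q,Q'$ by rational functions, keeping $P$ monic and the $\bar b_i$ unchanged. We may arrange that
\[
E:=P^\delta+PQ-Q'P
\]
has Gauss norm $<|j|$, the absolute value in $K$ of the integer $j$.

Let $\rho<1$ be close to $1$, and let $\alpha\in\mathbb R$ be fixed. Our operators lie in the Banach algebra of series $\sum_{a,i\in\Z}c_{ai}T^a\sigma^i$ with norm $\max|c_{ai}|\rho^{a+\alpha i}$. The form $\Tr:=c_{00}$ satisfies $\Tr(xy)=\Tr(yx)$, and it vanishes on the image of the derivation $x\mapsto x^\delta$.

Suppose that $\ord_0\bar b_i+\alpha i$ is minimal at a unique $i$, and put $a=\ord_0\bar b_i$. For $\rho$ close to $1$, we then have $P=(1+u)\beta T^a\sigma^i$, with $\beta\in\OO_K^\times$ and $\|u\|<1$. Since $(n+1)\Tr(u^\delta u^n)=\Tr((u^{n+1})^\delta)=0$, we get
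\[
\Tr(P^\delta P^{-1})=a+\Tr(u^\delta(1+u)^{-1})=a .
\]
On the other hand, $\Tr(P^\delta P^{-1})=\Tr(Q'-Q)+\Tr(EP^{-1})$. The last term has absolute value $<|j|$ for $\rho$ close to $1$. Hence $|a-\Tr(Q'-Q)|<|j|$.

The choice $\alpha=1/(m+1)$ gives $a=j$. The choice $\alpha=j-1$ gives $i=m$ and $a=0$. We can use the same $\rho$ for both, and $\Tr(Q'-Q)$ does not depend on $\alpha$. So $|j|<|j|$, a contradiction.
\end{proof}

The next lemma is of a standard kind; compare \cite[\S8.6]{Ked}.

\begin{lemma}\label{lattice}
Let $M$ be a free $B$-module of rank $r$, and give $M\otimes F$ the maximum norm attached to an $F$-basis. Let $M^0$ be the unit ball of $M$, and $\bar M\subset k(t)^r$ its reduction. Then $\bar M$ is free of rank $r$ over $k[t^{\pm1}]$. Any lift of a basis of $\bar M$ is an orthonormal basis of $M$.
\end{lemma}
\begin{proof}
Approximate the coordinate forms by forms with rational coefficients, and clear denominators. This embeds $M$ isometrically in $B^r$. By Weierstrass preparation, $M\supseteq gB^r$ for a monic polynomial $g$ whose roots have absolute value $1$.

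By Weierstrass division, $M^0$ is the sum of $g(B^0)^r$ and $M\cap(\OO_K[T]_{<\deg g})^r$. The latter is the unit ball of a subspace of some $K^n$, so it is finite over $\OO_K$. Thus $M^0$ is finite over $B^0$. Then $\bar M=M^0/\m M^0$ is finite and torsion free of rank $r$, hence free. Conclude by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{circle}
A confluent $\sigma_q$-module $M$ on the circle has a basis in which $\sigma$ has a constant matrix.
\end{proposition}
\begin{proof}
We use induction on the rank $r$. After a twist, Theorem \ref{ked} gives $M\otimes F=V_1\oplus V_<$, where $V_1$ has dimension $m\geq1$ and $V_<$ is the sum of the $V_s$ with $s<1$. The component $V_1\to V_<$ of the connection is $F$-linear and commutes with $\sigma$, so it vanishes. Hence $V_1$ is stable under the connection.

\emph{Step 1: the reduction is constant.} Choose a cyclic basis of $V_1$, and a basis of $V_<$ in which $\sigma$ has a good matrix. Apply Lemma \ref{lattice} to the resulting norm. The reduction of $\sigma$ acts on $k(t)^r$ by a matrix $\diag(\bar\Phi,0)$, with $\bar\Phi$ invertible. By Lemma \ref{trace}, $\bar\Phi$ has no pole at $0$ or $\infty$.

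So the vectors of $\bar M$ with poles of bounded order at $0$ and $\infty$ form finite-dimensional stable subspaces. Therefore $\bar M=\bigoplus_{\lambda\in k}\bar M[\lambda]$. Here $\bar M[0]$ is a free submodule of rank $r-m$ killed by $\sigma$, and $t\bar M[\lambda]=\bar M[\bar q\lambda]$. Let $\bar V$ be the sum of the $\bar M[\lambda]$ over representatives of $k^\times/\bar q^\Z$. Then
\[
\bar M=(\bar V\otimes_kk[t^{\pm1}])\oplus\bar M[0].
\]
Lifting bases, we get an orthonormal basis $e_1,\dots,e_r$ of $M$ in which $|A-\diag(C,0)|<1$. Here $C\in GL_m(\OO_K)$, and no quotient of two eigenvalues of $\bar C$ equals $\bar q^j$ with $j\ne0$.

\emph{Step 2: a constant submodule.} Write $M=W'\oplus W''$, where $W'$ is the $K$-span of $e_1,\dots,e_m$, and $W''$ is the closed span of the other $T^je_l$. Write $\sigma=S+E$, where $S$ is semilinear with matrix $\diag(C,0)$, and $\|E\|<1$. In block notation, the graph of $h\in\Hom_K(W',W'')$ is $\sigma$-stable if and only if
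\[
Sh-hS=hE_{11}+hE_{12}h-E_{21}-E_{22}h .
\]
The map $h\mapsto Sh-hS$ is an orthogonal sum of finite-dimensional maps with invertible reductions. So it is a bijective isometry. The right-hand side maps the unit ball into the ball of radius $\|E\|$, with Lipschitz constant at most $\|E\|$. Hence there is a solution with $\|h\|<1$.

The vectors $e_l+he_l$, $l\le m$, span a direct summand $M'$ of $M$, on which $\sigma$ has a constant matrix in $GL_m(\OO_K)$.

\emph{Step 3: induction.} The operators $\sigma^{-n}$ are bounded on $M'$, so $M'=M\cap V_1$. Thus $M'$ is stable under the connection, and $M/M'$ is confluent. By induction, $M/M'$ has a constant matrix.

Since $M/M'$ embeds in $V_<$, we have $\sigma^n\to0$ on it. For a $B$-linear section $\iota:M/M'\to M$, the map $\sigma^{-1}\iota\sigma-\iota$ takes values in $M'$. So $\sigma^{-n}\iota\sigma^n$ converges to a section commuting with $\sigma$.
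\end{proof}

\subsection{Discs and annuli}
\begin{proof}[Proof of Theorem {\rm\ref{C}}]
Let $M$ carry a commuting pair $(\sigma,\delta)$. We show that both have constant matrices in one basis of $M[1/T]$. This proves both ``only if'' statements.

By \eqref{shilov}, $M$ is closed in the sum $W$ of its restrictions to the one or two boundary circles. Apply Proposition \ref{circle} to these circles, after rescaling $T$. For an equivalent norm, $W$ is a completed orthogonal sum of blocks $T^jV_\mu$, with $j\in\Z$ and finitely many spaces $V_\mu$ of dimension $\le r$. On $T^jV_\mu$, the operator $(q^j\mu)^{-1}\sigma-1$ is nilpotent of norm $\le1$. Every $w\in W$ is the convergent sum of its projections $\Pi_\lambda w\in W[\lambda]$.

We claim that each $\Pi_\lambda$ preserves $M$. Suppose first that $|\lambda|$ is maximal among the eigenvalues, so that $\|\sigma\|\le|\lambda|$. List the other eigenvalues as $\mu_1,\mu_2,\dots$, and put
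\[
u_n=\prod_{l\le n}\Bigl(\frac{\sigma-\mu_l}{\lambda-\mu_l}\Bigr)^{r}.
\]
Only finitely many $\mu_l$ are congruent to $\lambda$, and the other factors have norm $\le1$. So the operators $1-(1-u_n)^r$ are uniformly bounded. They equal $1$ on $W[\lambda]$, and $0$ on $W[\mu_l]$ for $l\le n$. Hence they converge pointwise to $\Pi_\lambda$, which therefore preserves $M$. The claim follows by subtracting these components and using induction on the finitely many values of $|\lambda|$.

Thus $\bigoplus_\lambda M[\lambda]$ is dense in $M$, and so it contains a basis of $M$. Let $\mathcal R$ be a set of representatives of $K^\times/q^\Z$, and let $V$ be the sum, over $\lambda\in\mathcal R$, of the generalized $\lambda$-eigenspaces of $M[1/T]$. Since multiplication by $T$ shifts eigenvalues by $q$, the space $V$ generates $M[1/T]$. On a boundary circle the analogous space has dimension $r$, so $\dim V\le r$. Therefore $M[1/T]=V\otimes_KB[1/T]$. Finally $V$ is stable under $\sigma$ and $\delta$, as required.

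Conversely, let $M$ be a $\sigma_q$-module with $M[1/T]=V\otimes_K B[1/T]$ and $\sigma V=V$. Choose a homomorphism $\chi:K^\times\to K$ with $\chi(q)=1$. Let $\delta$ act on $V[\lambda]$ as the scalar $\chi(\lambda)$, and extend it by the Leibniz rule. It commutes with $\sigma$.

If $X$ is a disc, we must check that $\delta$ preserves $M$. For large $n$, the module $M$ lies between $T^nV\otimes B$ and $T^{-n}V\otimes B$. On the finite-dimensional quotient of these two modules, $\delta$ acts as the scalar $\chi(\mu)$ on each generalized $\mu$-eigenspace of $\sigma$. So it preserves every $\sigma$-stable subspace, and hence $M$.

For a differential module, exchange the roles of $\sigma$ and $\delta$, using a homomorphism $K\to K^\times$ which sends $1$ to $q$. One exists because $K^\times$ is divisible.
\end{proof}

\end{document}
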